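\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We study how a bound state energy of an $N$-body Schr\"odinger operator with exponentially decaying interactions changes when the particles are placed in a periodic box of side $L$. We prove the asymptotic formula predicted by K\"onig and Lee, for any particle number, dimension, masses and statistics. We also determine the additional factor, left open in their work, which appears when a break-up fragment has no bound state. It is a matrix element of the heat semigroup of the fragment at a time proportional to $L$. For bosons in dimension $d\geq3$ it has order $L^{-d(n-1)/2}$ for a subcritical fragment of $n$ particles. For a resonant pair it has order $L^{-1/2}$ when $d=3$ and $1/\log L$ when $d=4$.
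\end{abstract}

\title[Finite volume shifts of $N$-body bound states]{Finite volume energy shifts of $N$-body bound states with bound, unbound and resonant clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Two particles in $\R^3$ with reduced mass $\mu$, bound in an $s$-wave by a radial potential of finite range, have energy $E=-\kappa^2/2\mu$. Their normalized wave function equals $\gamma e^{-\kappa|y|}/4\pi|y|$ at large separations $y$. In a periodic box of side $L$ the energy becomes
\begin{equation}\label{luscher}
E(L)=E-\frac{3|\gamma|^2}{\mu}\,\frac{e^{-\kappa L}}{4\pi L}+O(e^{-\sqrt2\kappa L}).
\end{equation}
This formula of L\"uscher \cite{Lu} is a standard tool for extrapolating binding energies computed in a box to infinite volume. For higher angular momenta see \cite{KLH}.

The problem for three or more particles has been studied extensively in physics. Kreuzer and Hammer \cite{KH} computed the shift of Efimov states numerically. Mei\ss ner, R\'ios and Rusetsky \cite{MRR} used the zero-range wave function to find that, for three bosons with resonant pairs, the power $L^{-1}$ in \eqref{luscher} becomes $L^{-3/2}$. Hansen and Sharpe \cite{HaS} recovered this from their three-particle quantization condition. K\"onig and Lee \cite{KL} considered general $N$. They argued that the leading shift comes from the break-up into two clusters with the smallest binding momentum, and that it obeys the two-body formula if both clusters are bound; see also \cite{Geo}. If a cluster is unbound they predicted an extra factor, depending on $L$ like a power. They identified it in the setting of \cite{MRR} and for a pure $N$-body force, and left its general form open. These derivations do not estimate the terms that they discard, and we know of no proof for $N\geq3$.

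In this paper we prove the formula of K\"onig and Lee for local interactions and find the missing factor. Consider $N\geq2$ particles in $\R^d$ with masses $m_i$. Write $m_C=\sum_{i\in C}m_i$, let $m$ be the total mass, and let $\bar x_C$ and $\bar x$ be the corresponding centers of mass. The configuration space is $X=\R^{dN}/\R^d$, the quotient by common translations, with the norm $|x|^2=2\sum m_i|x_i-\bar x|^2$. The Hamiltonian is
$$
H=-\Delta+V,\qquad V=\sum_{|S|\geq2}V_S,\qquad |V_S(x)|\les e^{-M\diam_S(x)}.
$$
Here $V_S$ is a real function of the differences $x_i-x_j$ with $i,j\in S$, and $\diam_S(x)=\max_{i,j\in S}|x_i-x_j|$. We omit $S$ when it contains all particles.

The particles are divided into species of identical bosons or identical fermions, and a species may have a single member. The masses and interactions are invariant under the group $\fS$ of permutations within species, and all operators are restricted to functions with the corresponding symmetry. For an operator describing clusters, only the permutations inside the clusters are imposed.

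Let $h^C$ be the internal Hamiltonian of a cluster $C$ and let $E_C=\inf\sigma(h^C)$, with $E_C=0$ for a single particle. For a partition $D$ into at least two clusters put $\Sigma_D=\sum_{C\in D}E_C$. We use the HVZ theorem, see \cite{HuS}: $\Sigma_D$ does not decrease when $D$ is refined, and the essential spectrum of $H$ begins at $\Sigma=\min_D\Sigma_D$. Fix an eigenvalue $E<\Sigma$ with eigenspace $\cE$ of dimension $\nu$.

We label each partition into two clusters by one of its blocks $A$, chosen so that the complement $B$ has $m_B\geq m_A$, and call it a split. Define
$$
\mu_A=\frac{m_Am_B}{m},\qquad \kappa_A=\sqrt{2\mu_A(\Sigma_A-E)},\qquad \kappa=\min_A\kappa_A,\qquad \cA=\{A:\kappa_A=\kappa\},
$$
where $\Sigma_A=E_A+E_B$. We assume throughout that $M>\kappa$. Given a split, write $x=(\xi,y)$, where $y=\bar x_A-\bar x_B$ and $\xi$ collects the internal coordinates of the two clusters. Then $|x|^2=|\xi|^2+2\mu_A|y|^2$, and we normalize $d\xi$ so that $dx=d\xi\,dy$. We have
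$$
H=H_A+I_A,\qquad H_A=h_A-\frac{1}{2\mu_A}\Delta_y,\qquad h_A=h^A+h^B,
$$
where $I_A$ is the sum of those $V_S$ for which $S$ meets both clusters.

The Hamiltonian in the box, at total momentum zero, is $H_L=-\Delta+V_L$ on $L^2(X/L\Gamma)$, where
$$
V_L(x)=\sum_S\sum_{r\in\Gamma_S}V_S(x-Lr),\qquad \Gamma_S=(\Z^d)^S/\Z^d,\qquad\Gamma=\Z^{dN}/\Z^d.
$$
Let $G_\kappa(|y|)$ be the Green function of $-\Delta+\kappa^2$ on $\R^d$, so that $G_\kappa(L)\sim cL^{-(d-1)/2}e^{-\kappa L}$. For $A\in\cA$, $\psi\in\cE$ and a unit vector $e\in\R^d$, put
$$
b_A(e)\psi=-2\mu_A\int_{\R^d}e^{\kappa e\cdot y}(I_A\psi)(\cdot,y)\,dy,\qquad S_A(t)=e^{-t(h_A-\Sigma_A)},\qquad t_A=\frac{\mu_AL}{\kappa}.
$$
The integral converges by Lemma~\ref{lem:decay} below. Let $\Lambda$ be the set of the $2d$ unit vectors in $\Z^d$, and let $w_1(L)\leq\dots\leq w_\nu(L)$ be the eigenvalues of the Hermitian form
\begin{equation}\label{form}
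w_L(\psi,\psi')=-\sum_{A\in\cA}\frac1{2\mu_A}\sum_{e\in\Lambda}\big\la b_A(-e)\psi,\,S_A(t_A)\,b_A(e)\psi'\big\ra
\end{equation}
on $\cE$. Our main result makes no assumption on the spectra of the clusters.

\begin{theorem}\label{thm:main}
Fix $\tau>0$ so that $E+2\tau<\Sigma$ and $\sigma(H)\cap[E-2\tau,E+2\tau]=\{E\}$. For large $L$, the spectrum of $H_L$ in $[E-\tau,E+\tau]$ consists of $\nu$ eigenvalues $E_1(L)\leq\dots\leq E_\nu(L)$. There is $\delta>0$ such that, for every $K$,
$$
E_j(L)=E+G_\kappa(L)\Big[w_j(L)+O\big(L^{-1/3}a(L)+L^{-K}\big)\Big],
$$
where $a(L)=\sum_{A\in\cA}\|e^{-\delta|\xi|}S_A(t_A)e^{-\delta|\xi|}\|\les1$.
\end{theorem}

Let $\Pi_A$ be the projection onto $\ker(h_A-\Sigma_A)$. The function $u(y)=\Pi_A\psi(\cdot,y)$ solves $(-\Delta+\kappa^2)u=-2\mu_A\Pi_AI_A\psi$, so $u(Le)=G_\kappa(L)(\Pi_Ab_A(e)\psi+o(1))$. Thus $\Pi_Ab_A(e)\psi$ is the asymptotic normalization coefficient of the channel, the analogue of $\gamma$ in \eqref{luscher}. The next statement is the formula of K\"onig and Lee.

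\begin{theorem}\label{thm:KL}
Let $w_1\leq\dots\leq w_\nu$ be the eigenvalues of \eqref{form} with $\Pi_A$ in place of $S_A(t_A)$. Then
$$
E_j(L)=E+G_\kappa(L)\big(w_j+o(1)\big).
$$
Suppose further that for each $A\in\cA$ the number $\Sigma_A$ is an isolated eigenvalue of $h_A$, and that $\Pi_A\psi(\cdot,y)$ depends only on $|y|$ for $\psi\in\cE$. Then $o(1)$ can be replaced by $O(e^{-\eta L})$ for some $\eta>0$.
\end{theorem}

When a cluster has no ground state, $\Pi_A=0$ and the size of the shift depends on the behavior of that cluster at its threshold. We will see that this can happen only for the heavier cluster $B$. We call $B$ \emph{subcritical} if $h^B\geq\eps(-\Delta)$ for some $\eps>0$. Equivalently, $h^B$ stays nonnegative when its potentials are multiplied by some constant larger than one. We call $B$ a \emph{resonant pair} if $|B|=2$, $d\in\{3,4\}$, $h^B\geq0$, and $h^B\Phi=0$ has a nonzero solution in $\dot H^1$.

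\begin{theorem}\label{thm:factor}
Assume that there are no fermions and that $E$ is simple. Suppose that each $A\in\cA$ falls under one of the following cases, and define $P_A$ accordingly.
\begin{enumerate}[i)]
\item If $|B|=1$, or $E_B$ is an eigenvalue of $h^B$, then $P_A(L)=1$.
\item If $d\geq3$ and $B$ is subcritical, then $P_A(L)=L^{-d(|B|-1)/2}$.
\item If $B$ is a resonant pair, then $P_A(L)=L^{-1/2}$ for $d=3$ and $P_A(L)=1/\log L$ for $d=4$.
\end{enumerate}
Then there are real constants $c_A$ such that
$$
E_1(L)=E-G_\kappa(L)\sum_{A\in\cA}\big(c_A+o(1)\big)P_A(L).
$$
If $E$ is the ground state energy, then every $c_A$ is strictly positive.
\end{theorem}

For $N=3$ and $d\geq3$ these cases are exhaustive. For example, for the ground state of three identical bosons, $e^{\kappa L}(E-E_1(L))$ is asymptotic to a positive multiple of
$$
\begin{array}{c|ccc}
&\text{bound pair}&\text{resonant pair}&\text{subcritical pair}\\\hline
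d=3&L^{-1}&L^{-3/2}&L^{-5/2}\\
d=4&L^{-3/2}&L^{-3/2}/\log L&L^{-7/2}
\end{array}
$$
The middle entry for $d=3$ is the law of \cite{MRR}, now for potentials of positive range. The middle entry for $d=4$ shows that the factor need not be a power. Case ii) extends the exponent found in \cite{KL} for a pure $N$-body force to all subcritical interactions.

Larger clusters can have resonant subsystems, and we do not classify these. The order of the shift is nevertheless always given by the heat kernel. Put $p_B(t)=e^{-t(h^B-E_B)}(0,0)$, with $p_B=1$ if $|B|=1$.

\begin{theorem}\label{thm:order}
Assume that $d\geq3$, that there are no fermions, and that $E$ is the ground state energy. Suppose that for each $A\in\cA$ either $h^B\geq0$ or $E_B$ is an eigenvalue of $h^B$. Then for large $L$,
$$
E-E_1(L)\asymp G_\kappa(L)\sum_{A\in\cA}p_B(t_A),\qquad L^{-d(|B|-1)/2}\les p_B(t_A)\les1.
$$
\end{theorem}

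Theorem~\ref{thm:main} also applies to unbound clusters which contain fermions or consist of several bound fragments, but we do not evaluate \eqref{form} for them. Coulomb and nonlocal interactions are not treated.

As in \cite{Lu,MRR}, we use the periodization of $\psi$ as a trial function. This leads to an interaction matrix of the kind used by Helffer and Sj\"ostrand \cite{HeS} for multiple wells. Two new issues arise. First, a cluster might cross the box more cheaply by breaking up and exchanging particles on the way. We exclude this by an inequality between reduced masses. Second, the surviving matrix elements involve the continuous spectrum of the clusters. We write them as integrals of the heat semigroup, which concentrate at the tunnelling time $t_A$.

The paper is organized as follows. Section~\ref{sec:decay} contains the decay estimates for $\psi$, and Section~\ref{sec:box} the proof of Theorem~\ref{thm:main}. Bound clusters, subcritical clusters and resonant pairs are treated in Sections~\ref{sec:bound}, \ref{sec:sub} and \ref{sec:res}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}. Section~\ref{sec:pos} shows that the normalization coefficients of a ground state are positive.

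\section{Exponential decay of bound states}\label{sec:decay}

We write $O(L^{-\infty})$ for a quantity which is $O(L^{-K})$ for every $K$. Implicit constants may depend on a small parameter $\eps>0$, but never on $L$. Partitions have at least two blocks.

A covector on $X$ is a tuple $\theta=(\theta_i)$ of vectors in $\R^d$ with $\sum\theta_i=0$, acting by $\theta\cdot x=\sum\theta_i\cdot x_i$. For a partition $D$, let $X_D$ be the subspace on which the particles of each block coincide, and put
$$
|\theta|_D^2=\sum_{C\in D}\frac1{2m_C}\Big|\sum_{i\in C}\theta_i\Big|^2.
$$
Then $\theta\cdot x\leq|\theta|_D|x|$ for $x\in X_D$. The partition into single particles gives the dual norm $|\theta|$, and $|\theta|_D\leq|\theta|$. Define
$$
\mathcal K=\{\theta:\ |\theta|_D^2\leq\Sigma_D-E\text{ for all }D\},\qquad\rho(x)=\max_{\theta\in\mathcal K}\theta\cdot x.
$$
The function $\rho$ is a norm on $X$. We denote by $e\mathbf 1_A$ the configuration with $x_i=e$ for $i\in A$ and $x_i=0$ otherwise.

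\begin{lemma}\label{lem:geom}
The norm $\rho$ has the following properties.
\begin{enumerate}[i)]
\item $\rho(x)\geq\kappa\diam(x)/\sqrt2$.
\item If $n\in\Gamma\setminus\{0\}$, then $\rho(n)\geq\kappa$. The inequality is strict unless $n=e\mathbf 1_A$ with $A\in\cA$ and $e\in\Lambda$.
\item If $A\in\cA$ and $x=(\xi,y)$, then $\rho(x)\geq\kappa|y|$. The inequality is strict if $\xi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $D$, and let $m_*\leq m/2$ be the mass of its lightest block. Since $D$ refines the split which separates this block from the rest,
\begin{equation}\label{light}
\Sigma_D-E\geq\frac{\kappa^2}{2}\Big(\frac1{m_*}+\frac1{m-m_*}\Big).
\end{equation}
For a unit vector $e$, take $\theta_i=-\theta_j=\kappa e/\sqrt2$ and all other components zero. Then $|\theta|_D^2\leq\kappa^2/2m_*$. Hence $\theta\in\mathcal K$, which proves i).

For any split $A$ and unit vector $e$, let $\theta^{A,e}$ be the covector $x\mapsto e\cdot(\bar x_A-\bar x_B)$. With $\alpha_C=m_{C\cap A}/m_A$ and $\beta_C=m_{C\cap B}/m_B$,
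$$
2|\theta^{A,e}|_D^2=\sum_{C\in D}\frac{(\alpha_C-\beta_C)^2}{m_C}\leq\sum_{C\in D}\frac{\alpha_C^2+\beta_C^2}{m_C}\leq\frac1{\max(m_*,m_A)}+\frac1{m_B}\leq\frac1{m_*}+\frac1{m-m_*}.
$$
The second inequality uses $\sum\alpha_C=\sum\beta_C=1$, together with $\alpha_C/m_C\leq\min(1/m_*,1/m_A)$ and $\beta_C/m_C\leq1/m_B$. The last one follows from $m_B\geq m-m_*$ if $m_A\leq m_*$, and from $m_*<m_A\leq m/2$ otherwise.

By \eqref{light}, $\kappa\theta^{A,e}\in\mathcal K$. The constraint associated with $D$ is strict if some block meets both $A$ and $B$, because the first inequality above is then strict. Otherwise $D$ refines the split, and
\begin{equation}\label{refine}
|\kappa\theta^{A,e}|^2=\frac{\kappa^2}{2\mu_A}\leq\Sigma_A-E\leq\Sigma_D-E.
\end{equation}
In particular $\kappa\theta^{A,e}$ is an interior point of $\mathcal K$ when $A\notin\cA$.

Let $n\in\Gamma\setminus\{0\}$. Choose a coordinate direction in which the $n_i$ are not all equal, and split the particles at a level of this coordinate. This gives $A$ and $e\in\Lambda$ with $\theta^{A,e}\cdot n\geq1$, so $\rho(n)\geq\kappa$. If a second coordinate is nonconstant, we obtain $A'$ and $e'\perp e$ in the same way. Then $\kappa(\theta^{A,e}+\theta^{A',e'})/\sqrt2\in\mathcal K$, and $\rho(n)\geq\sqrt2\kappa$. The same bound follows from i) if $\diam(n)\geq2$. In the remaining case $n=e\mathbf 1_A$, and $\rho(n)>\kappa$ if $A\notin\cA$. This proves ii).

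For iii) we may assume $y\neq0$, and we take $e=y/|y|$. Then $\kappa\theta^{A,e}\cdot x=\kappa|y|$. If $\xi\neq0$, put $k_A=|\kappa\theta^{A,e}|$ and let $\theta'$ be the covector $(\xi',y')\mapsto k_A\la\xi,\xi'\ra/|\xi|$. It is orthogonal to $\theta^{A,e}$, so $\theta(s)=\kappa\theta^{A,e}\cos s+\theta'\sin s$ has norm $k_A$. By \eqref{refine} it satisfies the constraints of all partitions which refine the split. It satisfies the others for small $s$. Therefore $\rho(x)\geq\kappa|y|\cos s+k_A|\xi|\sin s>\kappa|y|$ for small $s>0$.
\end{proof}

For $x\neq0$, let $D(x)$ be the partition into groups of coinciding particles, and put $k(x)=(\Sigma_{D(x)}-E)^{1/2}$. This function is $\fS$-invariant and homogeneous of degree zero. It is lower semicontinuous, since $D(x')$ refines $D(x)$ for $x'$ near $x$.

\begin{lemma}\label{lem:IMS}
The following bounds hold for $H^1$ functions $\phi$ with the prescribed statistics.
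\begin{enumerate}[i)]
\item Let $k_0$ be continuous on $X\setminus\{0\}$, $\fS$-invariant and homogeneous of degree zero, with $0<k_0<k$. There is $R$ such that $\la\phi,(H-E)\phi\ra\geq\|k_0\phi\|^2$ if $\phi$ is supported in $|x|>R$.
\item Fix $c>0$. If $\phi$ is supported at distance at least $cL$ from the origin of $X/L\Gamma$, then $\la\phi,H_L\phi\ra\geq(\Sigma-o(1))\|\phi\|^2$, uniformly in $\phi$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Around each unit vector $\omega$ choose a closed ball in the unit sphere on which $k_0<k(\omega)$ and particles from different blocks of $D(\omega)$ do not coincide. Take a finite $\fS$-invariant cover by such balls. By normalizing radial bump functions we obtain $\sum\chi_\omega^2=1$, where $\chi_\omega$ is invariant under the stabilizer of $\omega$ in $\fS$. Extend $\chi_\omega$ homogeneously of degree zero.

Then $\chi_\omega\phi$ has the right statistics within each block of $D(\omega)$, and the interactions between blocks are $O(e^{-cR})$ on its support. Hence $\la\chi_\omega\phi,H\chi_\omega\phi\ra\geq(\Sigma_{D(\omega)}-O(e^{-cR}))\|\chi_\omega\phi\|^2$. The identity
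$$
\la\phi,H\phi\ra=\sum_\omega\la\chi_\omega\phi,H\chi_\omega\phi\ra-\sum_\omega\|\phi\nabla\chi_\omega\|^2
$$
gives i), since its last term is $O(R^{-2})\|\phi\|^2$.

For ii), cover the points of $X/\Gamma$ at distance at least $c$ from the origin in the same way, and dilate by $L$. Each center has a lift $\omega\in X\setminus\{0\}$ in which particles that coincide modulo $\Z^d$ coincide exactly. On a small ball around $\omega$, dilated by $L$, the potential $V_L$ differs by $O(e^{-c'L})$ from the sum of the interactions inside the blocks of $D(\omega)$. The localization error is $O(L^{-2})\|\phi\|^2$.
\end{proof}

The first bound in the next lemma goes back to \cite{DHSV,Ag}. We include Agmon's argument because our thresholds depend on the statistics. Put $d_A(x)=\min_{i\in A,\,j\in B}|x_i-x_j|$, so that $|I_A|\les e^{-Md_A}$.

\begin{lemma}\label{lem:decay}
For $\psi\in\cE$ and $\eps>0$ we have $|\psi|\les e^{-(1-\eps)\rho}$. Moreover, there is $\delta>0$ such that for $A\in\cA$,
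\begin{equation}\label{source}
e^{-Md_A(x)}|\psi(x)|\les e^{-(\kappa+2\delta)|y|-2\delta|\xi|}.
\end{equation}
\end{lemma}

\begin{proof}
On the unit sphere define $k_j(\omega)=(1-2^{-j})\min_{\omega'}(k(\omega')+j|\omega-\omega'|)$ for $j\geq1$. Extend it homogeneously, and set $k_j(0)=k(0)=0$. Then $k_j\uparrow k$, and Lemma~\ref{lem:IMS} i) applies to each $k_j$.

Let $\rho_j$ be the distance from the origin in the metric $k_j|dx|$. It is invariant and homogeneous of degree one, and $|\nabla\rho_j|\leq k_j$. Take $f=\min((1-\eps)\rho_j,T)$, and a radial cut-off $\zeta$ which vanishes near $\{|x|\leq R\}$ and equals one for $|x|>R+1$. For $\phi=\zeta e^f\psi$,
$$
\|k_j\phi\|^2\leq\la\phi,(H-E)\phi\ra=\|\psi\nabla(\zeta e^f)\|^2\leq(1-\eps)^2\|k_j\phi\|^2+C,
$$
with $C$ independent of $T$. Thus $e^{(1-\eps)\rho_j}\psi\in L^2$.

We claim that $\lim\rho_j\geq\rho$. Choose curves from $0$ to $x$ whose $k_j$-length is at most $\rho_j(x)+1/j$, parametrized on $[0,1]$ with constant speed. Their speeds are bounded, so a subsequence converges uniformly to a Lipschitz curve $\gamma$. Lower semicontinuity of length and monotone convergence give $\int k(\gamma)|\gamma'|\leq\lim\rho_j(x)$.

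The derivative of $\gamma_i-\gamma_l$ vanishes almost everywhere on its zero set. Hence, almost everywhere, either $\gamma=\gamma'=0$ or $\gamma'\in X_{D(\gamma)}$. For $\theta\in\mathcal K$ this yields $\theta\cdot\gamma'\leq k(\gamma)|\gamma'|$, and the claim follows. By compactness of the sphere, $\rho_j\geq(1-\eps)\rho$ for large $j$. The pointwise bound now follows from local elliptic estimates, as $V$ is bounded.

Finally, $\rho+Md_A-\kappa|y|$ is positive on the unit sphere. For $\xi\neq0$ this is Lemma~\ref{lem:geom} iii), and for $\xi=0$ we have $d_A=|y|>0$. Homogeneity gives \eqref{source}.
\end{proof}

\section{The periodic problem}\label{sec:box}

In this section we prove Theorem~\ref{thm:main}. Let $P_L$ be the spectral projection of $H_L$ for $[E-\tau,E+\tau]$, and put $U_L=V_L-V$ on $X$. The seminorm $\diam_S$ is at least one on $\Gamma_S\setminus\{0\}$. Moreover $\sum_{r\in\Gamma_S}e^{-\eps\diam_S(x-Lr)}\les1$, uniformly in $x$ and $L\geq1$. Therefore
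\begin{equation}\label{UL}
|U_L(x)|\les e^{-(1-\eps)M(L-\diam(x))_+}.
\end{equation}

\begin{lemma}\label{lem:count}
For large $L$, the rank of $P_L$ is at most $\nu$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_0(x/L)$, where $\chi_0$ is smooth, radial and equal to one near the origin. Take its support so small that $\diam(x)\leq L/4$ on the support of $\chi$. We can regard $\chi$ as a function on either $X$ or $X/L\Gamma$.

Let $H_L\phi=\lambda\phi$ with $\|\phi\|=1$ and $|\lambda-E|\leq\tau$. Since $\|\nabla\phi\|\les1$, we have $\|[\Delta,\chi]\phi\|\les L^{-1}$. Lemma~\ref{lem:IMS} ii) then gives $\|(1-\chi)\phi\|\les L^{-1}$. By \eqref{UL}, $\|(H-\lambda)\chi\phi\|\les L^{-1}$ on $X$, so $\chi\phi$ lies within $O(L^{-1})$ of $\cE$. Hence $\nu+1$ orthonormal eigenfunctions would produce $\nu+1$ almost orthonormal vectors in $\cE$, which is impossible.
\end{proof}

For $\psi,\psi'\in\cE$, $A\in\cA$ and $e\in\Lambda$, define
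$$
W_{A,e}(\psi,\psi')=\iint\overline{(I_A\psi)(\xi,y)}\,\psi'(\xi,y+Le)\,d\xi\,dy.
$$

\begin{prop}\label{prop:matrix}
For large $L$ the rank of $P_L$ is $\nu$. There is $\eta>0$ such that, up to an error $O(e^{-(\kappa+\eta)L})$, the numbers $E_j(L)-E$ are the eigenvalues of the form $\sum_{A\in\cA}\sum_{e\in\Lambda}W_{A,e}$ on $\cE$.
\end{prop}

\begin{proof}
Write $f^\#=\sum_{n\in\Gamma}f(\cdot+Ln)$, and take $\psi,\psi'\in\cE$ of norm one. Then $\psi^\#$ has the prescribed statistics, and $(H_L-E)\psi^\#=(U_L\psi)^\#$. By Lemmas~\ref{lem:geom} and \ref{lem:decay},
\begin{equation}\label{psidiam}
|\psi(x)|\les e^{-(1-\eps)\kappa\diam(x)/\sqrt2}\,e^{-c|x|},\qquad c=c(\eps)>0.
\end{equation}
Together with \eqref{UL} and $M>\kappa$, this gives
\begin{equation}\label{residual}
\|(H_L-E)\psi^\#\|\les e^{-(1-\eps)\kappa L/\sqrt2}.
\end{equation}
Since $\rho(x)+\rho(x+Ln)\geq L\rho(n)$, we also have
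\begin{equation}\label{overlap}
\int|\psi(x)\psi'(x+Ln)|\,dx\les e^{-(1-\eps)L\rho(n)}.
\end{equation}
In particular $\la\psi^\#,\psi'^\#\ra=\la\psi,\psi'\ra+O(e^{-(1-\eps)\kappa L})$.

Unfolding the integral over the torus, we find
$$
\la\psi^\#,(H_L-E)\psi'^\#\ra=\sum_{n\in\Gamma}\sum_S\sum_{r\in\Gamma_S\setminus\{0\}}\int\overline{\psi(x+Ln)}\,V_S(x-Lr)\,\psi'(x)\,dx.
$$
Consider first the terms with $r\neq-n|_S$, and put $s=\diam_S(x-Lr)$. Both $\diam(x)$ and $\diam(x+Ln)$ are at least $L-s$. By \eqref{psidiam} the integrand is bounded by a constant times
$$
e^{-(1-\eps)(\sqrt2\kappa(L-s)_++Ms)}\,e^{-c(|x|+|x+Ln|+s)}.
$$
These terms therefore contribute $O(e^{-(1-\eps)\min(M,\sqrt2\kappa)L})$ in total.

After a translation and the substitution $n\to-n$, the remaining terms add up to $\sum_{n\neq0}\la I_n\psi,\psi'(\cdot+Ln)\ra$. Here $I_n$ is the sum of the $V_S$ for which $n$ is not constant on $S$. The terms $n=e\mathbf 1_A$ with $A\in\cA$ and $e\in\Lambda$ are the $W_{A,e}$. By \eqref{overlap} and Lemma~\ref{lem:geom} ii), the sum of all the others is $O(e^{-(\kappa+\eta)L})$.

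The spectral theorem and \eqref{residual} give
$$
\|(1-P_L)\psi^\#\|^2+\big|\la(1-P_L)\psi^\#,(H_L-E)\psi'^\#\ra\big|\les e^{-(1-\eps)\sqrt2\kappa L}.
$$
Thus $\psi\mapsto P_L\psi^\#$ is injective, and by Lemma~\ref{lem:count} it maps $\cE$ onto the range of $P_L$. Under this map the scalar product becomes $\la\psi,\psi'\ra+O(e^{-(1-\eps)\kappa L})$. The form of $H_L-E$ becomes $\sum W_{A,e}+O(e^{-(\kappa+\eta)L})$, after decreasing $\eta$ if necessary. Since $W_{A,e}=O(e^{-(1-\eps)\kappa L})$, the min-max principle proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to evaluate $W_{A,e}$. We drop the index $A$ from $\mu$, $S$ and $b$, and write $t_*=t_A$. Put $F(y)=(I_A\psi)(\cdot,y)$, and define $F'$ from $\psi'$ in the same way. These functions have the right statistics within $A$ and $B$. On such functions $H_A-E\geq\kappa^2/2\mu$, and $\psi'=-(H_A-E)^{-1}F'$. Hence
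\begin{equation}\label{heatrep}
W_{A,e}=-\int_0^\infty\!\!\iint q_t(Le+y-y')\,\la F(y),S(t)F'(y')\ra\,dy\,dy'\,dt,
\end{equation}
where
$$
q_t(z)=\Big(\frac{\mu}{2\pi t}\Big)^{d/2}\exp\Big(-\kappa|z|-\frac{\kappa^2}{2\mu t}\Big(t-\frac{\mu|z|}\kappa\Big)^2\Big),\qquad\int_0^\infty q_t(z)\,dt=2\mu G_\kappa(|z|).
$$
By \eqref{source}, $\|e^{\delta|\xi|}F(y)\|\les e^{-(\kappa+2\delta)|y|}$, and likewise for $F'$. Also $\|S(t)\|\leq1$.

Put $z=y-y'$. The function $G_\kappa(|z|)e^{\kappa|z|}$ is locally integrable and bounded for $|z|\geq1$. So the region $|z|>\log^2L$ contributes at most a constant times
$$
\int_{|z|>\log^2L}G_\kappa(|Le+z|)e^{-(\kappa+\delta)|z|}\,dz=e^{-\kappa L}O(L^{-\infty}).
$$
If $|z|\leq\log^2L$, the formula for $q_t$ shows that its integral over $|t-t_*|>L^{1/2}\log L$ is $O(e^{-\kappa L+\kappa|z|-c\log^2L})$. This region also contributes $e^{-\kappa L}O(L^{-\infty})$.

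In the remaining region,
$$
q_t(Le+z)=q_t(Le)\exp\Big(-\frac{\mu L}{t}e\cdot z-\frac{\mu|z|^2}{2t}\Big)=q_t(Le)\,e^{-\kappa e\cdot z}\big(1+O(L^{-1/3})\big).
$$
For $0\leq\lambda\leq L^{-1}\log^2L$ we have $|e^{-t\lambda}-e^{-t_*\lambda}|\les L^{-1/3}e^{-t_*\lambda}$, while for larger $\lambda$ both exponentials are $O(L^{-\infty})$. Thus
$$
\pm\big(S(t)-S(t_*)\big)\leq CL^{-1/3}S(t_*)+O(L^{-\infty})
$$
as operators. We may therefore replace $q_t(Le+z)S(t)$ by $q_t(Le)e^{-\kappa e\cdot z}S(t_*)$, with an error $G_\kappa(L)\,O(L^{-1/3}a(L)+L^{-K})$.

Restoring the discarded regions for the new integrand costs $G_\kappa(L)O(L^{-\infty})$. The integrals now factor, and
$$
W_{A,e}=G_\kappa(L)\Big[-\frac1{2\mu}\la b(-e)\psi,S(t_*)b(e)\psi'\ra+O\big(L^{-1/3}a(L)+L^{-K}\big)\Big].
$$
The theorem follows from Proposition~\ref{prop:matrix}.
\end{proof}

\section{Bound clusters}\label{sec:bound}

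\begin{proof}[Proof of Theorem~\ref{thm:KL}]
The first assertion follows from Theorem~\ref{thm:main}, since $S_A(t)\to\Pi_A$ strongly.

Under the additional hypotheses, $\|S_A(t)-\Pi_A\|\leq e^{-ct}$. The contribution of $S_A(t)-\Pi_A$ to \eqref{heatrep} is then bounded, for some $\kappa'>\kappa$, by a constant times
$$
\int G_{\kappa'}(|Le+z|)e^{-(\kappa+\delta)|z|}\,dz\les e^{-(\kappa+\eta)L}.
$$
The contribution of $\Pi_A$ is
$$
-2\mu_A\iint G_\kappa(|Le+y-y'|)\,\la\Pi_AF(y),\Pi_AF'(y')\ra\,dy\,dy'.
$$
The functions $\Pi_AF$ and $\Pi_AF'$ are radial, because $-2\mu_A\Pi_AF=(-\Delta+\kappa^2)\Pi_A\psi$. By \eqref{source} we can restrict to $|y|,|y'|<L/3$, with an error $O(e^{-(\kappa+\eta)L})$.

There the kernel solves $(-\Delta+\kappa^2)u=0$ in each variable. The mean of any such solution over a sphere centered at the origin equals $u(0)$ times the mean of $e^{\pm\kappa e\cdot y}$. So the kernel may be replaced exactly by $G_\kappa(L)e^{-\kappa e\cdot(y-y')}$. Removing the restriction and applying Proposition~\ref{prop:matrix} finishes the proof.
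\end{proof}

Next we show that the lighter cluster of a leading split is always bound.

\begin{lemma}\label{lem:lightbound}
If $A\in\cA$ and $|A|\geq2$, then $E_A$ is a discrete eigenvalue of $h^A$.
\end{lemma}

\begin{proof}
Otherwise the HVZ theorem gives $E_A=E_C+E_{A\setminus C}$ for a nonempty proper subset $C$ of $A$. Then $\Sigma_C\leq E_C+E_{A\setminus C}+E_B=\Sigma_A$. Since $m_C<m_A\leq m/2$, we have $\mu_C<\mu_A$. Hence $\kappa_C<\kappa$, a contradiction.
\end{proof}

From now on there are no fermions and $E$ is simple, with a real normalized eigenfunction $\psi$. The numbers $E_C$ are then the same as without statistics, and we may work with the positive heat kernels on the full $L^2$ spaces. We use the standard properties of these kernels for bounded potentials, see \cite{Si}. They are continuous, are given by the Feynman--Kac formula, and are dominated by $e^{Ct}$ times the free kernel.

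Fix $A\in\cA$. Let $\Phi_A>0$ be the normalized ground state of $h^A$, with $\Phi_A=1$ for a single particle. Put $S^B(t)=e^{-t(h^B-E_B)}$. Let $f_e$ be the scalar product of $b_A(e)\psi$ with $\Phi_A$ in the internal variables of $A$. It is a function of the internal variables of $B$, and it belongs to $L^2_\delta:=e^{-\delta|\cdot|}L^2$. By Lemma~\ref{lem:lightbound},
\begin{align}
\la b_A(-e)\psi,S_A(t)b_A(e)\psi\ra&=\la f_{-e},S^B(t)f_e\ra+O(e^{-ct}),\label{heavy}\\
\|e^{-\delta|\xi|}S_A(t)e^{-\delta|\xi|}\|&\les\|e^{-\delta|\cdot|}S^B(t)e^{-\delta|\cdot|}\|+e^{-ct}.\label{heavy2}
\end{align}
We call a polynomially bounded function $\Phi$ \emph{invariant} if $S^B(t)\Phi=\Phi$ for all $t>0$. Proposition~\ref{prop:pos} below shows that, if $\psi>0$ is the ground state,
\begin{equation}\label{pos}
\la\Phi,f_e\ra>0\quad\text{for every unit vector $e$ and every positive invariant }\Phi.
\end{equation}

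In view of Theorem~\ref{thm:main} and \eqref{heavy}--\eqref{pos}, Theorem~\ref{thm:factor} follows once we find a positive bounded invariant $\Phi$ such that, for all $f,g\in L^2_\delta$ and $t\to\infty$,
\begin{equation}\label{goal}
\|e^{-\delta|\cdot|}S^B(t)e^{-\delta|\cdot|}\|\les P_A(t),\qquad\frac{\la f,S^B(t)g\ra}{P_A(t)}\to\la f,\Phi\ra\la\Phi,g\ra.
\end{equation}
Indeed, we then have
$$
c_A=\frac1{2\mu_A}\lim_{L\to\infty}\frac{P_A(t_A)}{P_A(L)}\sum_{e\in\Lambda}\la f_{-e},\Phi\ra\la\Phi,f_e\ra.
$$
In case i), \eqref{goal} holds by the spectral theorem, with $\Phi$ the normalized ground state of $h^B$. The next two sections treat the other cases.

\section{Subcritical clusters}\label{sec:sub}

In this section and the next two, we write $h=h^B=-\Delta+V$ on $\R^\ell$, where $\ell=d(|B|-1)$ and $d\geq3$. We assume $h\geq0$, so that $E_B=0$, and put $S(t)=e^{-th}$ and $k_t^x=S(t)(x,\cdot)$. The free heat kernel is denoted by $p^0_t$. Since $|V|\les\sum_{i<j}e^{-M|x_i-x_j|}$, Hardy's inequality in $\R^d$ gives
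\begin{equation}\label{hardy}
\int|V||f|^2\les\|\nabla f\|^2.
\end{equation}
Let $\mathbb E^t_{x,y}$ denote the expectation for the Brownian bridge $\beta$ from $x$ to $y$ in time $t$, with generator $\Delta$. Since $\beta_s$ is Gaussian with variance $2s(t-s)/t$ in each direction,
\begin{equation}\label{bridge}
\mathbb E^t_{x,y}|V(\beta_s)|\les\big(1+\min(s,t-s)\big)^{-d/2},
\end{equation}
uniformly in $x$ and $y$. We prove the following, which implies \eqref{goal} in case ii).

\begin{prop}\label{prop:sub}
If $h\geq\eps(-\Delta)$, then $S(t)(x,y)\les t^{-\ell/2}$. There is a positive bounded invariant $\Phi$ such that $t^{\ell/2}S(t)(x,y)\to\Phi(x)\Phi(y)$ for all $x,y$ as $t\to\infty$.
\end{prop}

For potentials that decay in all directions, the link between subcriticality and boundedness of $S(t)1$ is classical, see \cite{Zh}. Here $V$ does not decay along the collision planes, so we argue directly. We use the method of Nash and the exponential weights of Davies, see \cite{Da}.

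\begin{lemma}\label{lem:gauge}
If $h\geq\eps(-\Delta)$, then $\sup_{t}\|S(t)1\|_\infty<\infty$ and $S(t)(x,y)\les t^{-\ell/2}$.
\end{lemma}

\begin{proof}
Put $\mathcal M(T)=\sup_{t\leq T}\|S(t)1\|_\infty\geq1$. Nash's inequality $\|f\|_2^{2+4/\ell}\les\|\nabla f\|_2^2\|f\|_1^{4/\ell}$ gives, for $t\leq T$,
$$
\partial_t\|k_t^x\|_2^2\leq-2\eps\|\nabla k_t^x\|_2^2\leq-c\,\mathcal M(T)^{-4/\ell}\|k_t^x\|_2^{2+4/\ell}.
$$
Therefore
\begin{equation}\label{nash}
\|k_T^x\|_2\les\mathcal M(T)\,T^{-\ell/4}.
\end{equation}
Now let $T\geq1$ and $\omega(y)=e^{-|x-y|/\sqrt T}$. Since $h\geq0$, we have $\|\omega^{-2\ell}S(t)\omega^{2\ell}\|\leq e^{4\ell^2t/T}$. Also $\|\omega^{-2\ell}k_1^x\|_2\les1$. Hence $\|\omega^{-2\ell}k_T^x\|_2\les1$, and H\"older's inequality with \eqref{nash} yields
\begin{equation}\label{wnash}
\|\omega^{-1}k_T^x\|_2\les\mathcal M(T)\,T^{-\ell/4+1/8}.
\end{equation}

The function $\phi_s=S(s)1-1$ solves $\partial_s\phi+h\phi=-V$ with $\phi_0=0$. By \eqref{hardy} and subcriticality,
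$$
\tfrac12\partial_s\|\omega\phi\|_2^2=-\la\omega\phi,h\,\omega\phi\ra+\frac1T\|\omega\phi\|_2^2-\la\omega\phi,\omega V\ra\leq\frac1T\|\omega\phi\|_2^2+C\int|V|\omega^2.
$$
The last integral is $O(T^{(\ell-d)/2})$. Thus $\|\omega\phi_s\|_2\les T^{(2+\ell-d)/4}$ for $s\leq T$. Combining this with \eqref{wnash} and $d\geq3$, we obtain
$$
|S(T+s)1(x)-S(T)1(x)|=|\la k_T^x,\phi_s\ra|\les\mathcal M(T)\,T^{-1/8}.
$$
So $\mathcal M(2T)\leq(1+CT^{-1/8})\mathcal M(T)$, and iteration over dyadic $T$ shows that $\mathcal M$ is bounded. The kernel bound follows from \eqref{nash} and $S(2T)(x,y)=\la k_T^x,k_T^y\ra$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Put $Y_t=\int_0^tV(\beta_s)\,ds$, so that $S(t)(x,y)=p_t^0(x,y)\,\mathbb E^t_{x,y}e^{-Y_t}$. For $r>1$ close to one, $-\Delta+rV$ is also subcritical. Applying Lemma~\ref{lem:gauge} to this operator shows that $\mathbb E^t_{x,y}e^{-rY_t}$ stays bounded as $t\to\infty$. Hence $e^{-Y_t}$ is uniformly integrable.

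By \eqref{bridge}, the part of $Y_t$ coming from $[T,t-T]$ is $O(T^{1-d/2})$ in $L^1$. For fixed $T$, the initial piece and the reversed final piece of the bridge converge in total variation to independent Brownian motions started at $x$ and $y$. So $Y_t$ converges in law to $Y^x+Y^y$. Here the summands are independent, and $Y^x$ is the almost surely finite integral of $V$ along a whole Brownian path from $x$.

This proves the limit, with $\Phi(x)=(4\pi)^{-\ell/4}\,\mathbb Ee^{-Y^x}>0$. The function $\Phi$ is bounded by Fatou's lemma and Lemma~\ref{lem:gauge}. It is invariant by the Markov property.
\end{proof}

\section{Resonant pairs}\label{sec:res}

Now let $|B|=2$, so that $\ell=d$ and $V$ decays exponentially. Put $R_0(s)=(-\Delta+s)^{-1}$. The operator $R_0(0)^{1/2}VR_0(0)^{1/2}$ is compact. So if $h\geq0$ is not subcritical, there is a nonzero $\Phi\in\dot H^1$ with $h\Phi=0$. It satisfies $\Phi=-R_0(0)V\Phi$, and it is bounded and $O(|x|^{2-d})$. For $d\geq5$ it belongs to $L^2$, and we are in case i). This shows that the list in Theorem~\ref{thm:factor} is exhaustive for pairs.

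The following result is essentially known, see \cite{Mu}. We derive the weighted form that we need from the leading term of the threshold expansion of the resolvent. Such expansions are due to Jensen and Kato \cite{JK} for $d=3$ and Jensen \cite{Je} for $d=4$. We follow the symmetric scheme of \cite{JN}, carried out for a four dimensional resonance by Erdo\u{g}an, Goldberg and Green \cite[Section~3]{EGG}.

\begin{prop}\label{prop:res}
If $B$ is a resonant pair, then \eqref{goal} holds with a positive multiple of $|\Phi|$.
\end{prop}

\begin{proof}
We may take $\Phi$ real. It minimizes the nonnegative form of $h$ on $\dot H^1$, and so does $|\Phi|$. By Harnack's inequality $\Phi$ does not vanish. Hence $\Phi$ is unique up to a factor, and we take $\Phi>0$. It is invariant, by uniqueness of bounded solutions of the heat equation with potential $V$.

We claim that $\int V\Phi\neq0$. Otherwise the spherical mean $\bar\Phi(r)$ satisfies $r^{d-1}\bar\Phi'(r)=-c\int_{|x|>r}V\Phi$. Since $\Phi>0$ and $\bar\Phi\to0$, integration gives $\sup_{s\geq r}\bar\Phi(s)\les e^{-c'r}\sup_{s\geq r}\bar\Phi(s)$. This is impossible for large $r$.

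Write $V=Uv^2$ with $v=|V|^{1/2}$ and $U=\pm1$. For $s>0$,
$$
(h+s)^{-1}=R_0(s)-R_0(s)v\,\mathsf M(s)^{-1}vR_0(s),\qquad\mathsf M(s)=U+vR_0(s)v.
$$
Put $g(s)=\sqrt s/4\pi$ for $d=3$ and $g(s)=s\log(1/s)/16\pi^2$ for $d=4$. For small $s$, the kernel of $R_0(s)-R_0(0)$ at distance $r$ equals $-g(s)+O(s(1+r+|\log r|))$. Therefore
$$
\mathsf M(s)=\mathsf M(0)-g(s)\,v\la v,\cdot\ra+O(s)
$$
in operator norm. The operator $\mathsf M(0)$ is self-adjoint and Fredholm. Its kernel is spanned by $\varphi=Uv\Phi$, and $\la v,\varphi\ra=\int V\Phi\neq0$. Taking the Schur complement with respect to this kernel gives
$$
\mathsf M(s)^{-1}=-\frac{\varphi\la\varphi,\cdot\ra+o(1)}{g(s)\big(\int V\Phi\big)^2}.
$$
Since $R_0(0)v\varphi=-\Phi$, we conclude that
\begin{equation}\label{resexp}
(h+s)^{-1}=\frac{\Phi\la\Phi,\cdot\ra+o(1)}{g(s)\big(\int V\Phi\big)^2}
\end{equation}
in the norm of operators from $L^2_\delta$ to its dual.

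The inequality $S(t)\leq t^{-1}(h+t^{-1})^{-1}$ and \eqref{resexp} give the first part of \eqref{goal}. They also give the second part for $f=g$ orthogonal to $\Phi$. If $\la f,\Phi\ra\neq0$, we apply the following Tauberian theorem \cite[XIII.5, Theorem~4]{Fe} to $u(t)=\la f,S(t)f\ra$. If $u$ is monotone and its Laplace transform is asymptotic to $s^{-\alpha}\mathcal L(1/s)$ as $s\to0$, with $\alpha>0$ and $\mathcal L$ slowly varying, then $u(t)$ is asymptotic to $t^{\alpha-1}\mathcal L(t)/\Gamma(\alpha)$.

Here $\alpha=1/2$ and $\mathcal L$ is constant for $d=3$, while $\alpha=1$ and $\mathcal L(t)=c/\log t$ for $d=4$. Polarization completes the proof.
\end{proof}

Propositions~\ref{prop:sub} and \ref{prop:res} establish \eqref{goal} in cases ii) and iii), and hence Theorem~\ref{thm:factor}.

\section{Arbitrary clusters without binding}\label{sec:order}

Here we assume only that $d\geq3$ and $h\geq0$. Write $p(t)=S(t)(0,0)$, which is a nonincreasing function of $t$.

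\begin{lemma}\label{lem:limit}
For $t\geq2$ we have $p(t)\gtrsim t^{-\ell/2}$ and
\begin{equation}\label{poly}
S(t)(x,y)\les(1+|x|)^\ell(1+|y|)^\ell\,p(t).
\end{equation}
Every sequence $t\to\infty$ has a subsequence along which $S(t)(x,y)/p(t)$ converges pointwise. The limit $Q(x,y)$ is positive and is invariant in each variable.
\end{lemma}

\begin{proof}
By \eqref{bridge} and Jensen's inequality, $S(t)(x,y)\gtrsim p_t^0(x,y)$ for all $t,x,y$. This gives the lower bound on $p$. With $R=2+|x|$ it also gives
$$
k_1^x\les p_1^0(x,\cdot)\les R^\ell p^0_{R^2}(0,\cdot)\les R^\ell k^0_{R^2}.
$$
Since the kernels are positive,
$$
S(t)(x,x)=\la k_1^x,S(t-2)k_1^x\ra\les R^{2\ell}p(t-2+2R^2)\leq R^{2\ell}p(t).
$$
Now \eqref{poly} follows from the Cauchy--Schwarz inequality.

Fix $s>0$. Splitting the spectrum at $\lambda_0=t^{-1}\log^2t$, we find
$$
0\leq S(t-2)-S(t-2+s)\leq s\lambda_0S(t-2)+O(t^{-\infty}).
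$$
Take matrix elements between $k_1^x$ and $k_1^y$, and use \eqref{poly} and the lower bound on $p$. This gives
\begin{equation}\label{slow}
S(t+s)(x,y)-S(t)(x,y)=o(p(t)).
\end{equation}
In particular $p(t-2)/p(t)\to1$. By \eqref{poly}, the kernels $S(t-2)/p(t)$ have a weak-$*$ convergent subsequence in a polynomially weighted $L^\infty$ space. Applying $S(1)$ in each variable gives pointwise convergence of $S(t)/p(t)$ to a continuous $Q\geq0$ with $Q(0,0)=1$. By \eqref{slow} and dominated convergence, $Q$ is invariant in each variable. It is therefore positive everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $E_B$ is an eigenvalue, then $p_B(t)$ tends to a positive constant, and this split was treated in Section~\ref{sec:bound}. Otherwise $h^B\geq0$, and \eqref{poly} gives $\|e^{-\delta|\cdot|}S(t)e^{-\delta|\cdot|}\|\les p(t)$.

Every limit point of $\la f_{-e},S(t)f_e\ra/p(t)$ has the form $\la q,f_e\ra$, where $q(y)=\int f_{-e}(x)Q(x,y)\,dx$ and $Q$ is as in Lemma~\ref{lem:limit}. By \eqref{pos} applied to $Q(\cdot,y)$, the function $q$ is positive. It is also polynomially bounded and invariant, so a second application of \eqref{pos} gives $\la q,f_e\ra>0$.

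Hence $\la f_{-e},S(t)f_e\ra\asymp p(t)$ for large $t$. The result follows from Theorem~\ref{thm:main}, \eqref{heavy} and \eqref{heavy2}. The error $O(L^{-K})$ is negligible because of the lower bound on $p$.
\end{proof}

\section{Positivity of the normalization coefficients}\label{sec:pos}

It remains to prove \eqref{pos}. This is the following statement applied to $\Psi=\Phi_A\otimes\Phi$. No sign is assumed for the interactions.

\begin{prop}\label{prop:pos}
Assume that there are no fermions, that $\psi>0$ is the ground state of $H$, and that $A\in\cA$. Let $\Psi(\xi)>0$ be polynomially bounded, with $S_A(t)\Psi=\Psi$ for all $t>0$. Then $\la\Psi,b_A(e)\psi\ra>0$ for every unit vector $e$.
\end{prop}

\begin{proof}
Put $u(x)=\Psi(\xi)e^{\kappa e\cdot y}$, so that $e^{-t(H_A-E)}u=u$. Let $\chi$ be the indicator function of the unit ball in $X$, and define
$$
Z=|I_A|+\chi,\qquad g=(Z-I_A)\psi,\qquad g_0=\chi\psi,\qquad T(t)=e^{-t(H_A+Z-E)}.
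$$
Then $g\geq g_0\geq0$ and $(H_A+Z-E)\psi=g$. Since $H_A-E\geq k_A^2:=\kappa^2/2\mu_A$, we have $\psi=\int_0^\infty T(s)g\,ds$.

By \eqref{source}, both $\la g,u\ra$ and $\la\psi,Zu\ra$ are finite. Duhamel's formula $T(t)u=u-\int_0^tT(s)Zu\,ds$ and monotone convergence give
\begin{equation}\label{ANC}
\lim_{t\to\infty}\la g,T(t)u\ra=\la g,u\ra-\la\psi,Zu\ra=-\la I_A\psi,u\ra=\frac{\la\Psi,b_A(e)\psi\ra}{2\mu_A}.
\end{equation}

Next, normalize the Feynman--Kac measure representing $\la g_0,e^{-t(H_A-E)}u\ra=\la g_0,u\ra$ to a probability measure on paths. At time $s$ the path has density $u\,e^{-s(H_A-E)}g_0/\la g_0,u\ra$. Jensen's inequality therefore gives, for every $t$,
\begin{equation}\label{jensen}
\la g,T(t)u\ra\geq\la g_0,T(t)u\ra\geq\la g_0,u\ra\exp\Big(-\frac{\la(H_A-E)^{-1}g_0,Zu\ra}{\la g_0,u\ra}\Big).
\end{equation}

We check that the exponent is finite. Since $H_A-E\geq k_A^2$ and $g_0$ has compact support, the weighted estimate used in Lemma~\ref{lem:decay} shows that $e^{k'|x|}(H_A-E)^{-1}g_0\in L^2$ for every $k'<k_A$. On the other hand $k_A|x|\geq\kappa|y|$, with equality only for $\xi=0$, in which case $d_A=|y|$. Hence $k_A|x|+Md_A-\kappa|y|\geq c|x|$, and $Zu\les e^{(k_A-c/2)|x|}$.

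Thus the right side of \eqref{jensen} is a positive constant independent of $t$, and \eqref{ANC} proves the proposition.
\end{proof}

\end{document}
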